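\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A trapped mode at the end of a thin convex cylinder and the
Payne--P\'olya--Weinberger conjecture for the Robin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ball has been conjectured to maximize the ratio of the first two Robin
eigenvalues among convex domains of given volume. We disprove this in every
dimension $n\geq5$, for all sufficiently large Robin parameters. The
counterexample is a thin convex cylinder whose sharpened end traps the first
eigenfunction. For small positive parameters the conjecture is proved in every
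dimension.
\end{abstract}

\section{Introduction}

\subsection{Formulation of the problem}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded convex domain with outward unit
normal $\nu$, and let $\alpha>0$. The Robin problem
\begin{equation}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad
\partial_\nu u+\alpha u=0\ \text{ on }\partial\Omega
\label{1.1}
\end{equation}
has eigenvalues $0<\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\leq\dots$
They are the min-max values in $H^1(\Omega)$ of the quotient
\begin{equation}
\Big(\int_\Omega|\nabla u|^2dx+\alpha\int_{\partial\Omega}u^2ds\Big)\Big/
\int_\Omega u^2dx .
\label{1.2}
\end{equation}
We study the ratio
$\Q(\Omega;\alpha)=\lambda_2(\Omega;\alpha)/\lambda_1(\Omega;\alpha)$. It obeys
the scaling law
\begin{equation}
\Q(c\,\Omega;\alpha/c)=\Q(\Omega;\alpha),\qquad c>0.
\label{1.3}
\end{equation}

For the Dirichlet condition the ratio is largest for the ball. This was
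conjectured by Payne, P\'olya and Weinberger \cite{PPW} and proved by Ashbaugh
and Benguria \cite{AB}. The Robin analogue goes back to Payne and Schaefer
\cite{PS}, is listed as an open problem in \cite{He}, and is Conjecture G of
Laugesen \cite{La}. Its convex case asserts that
\begin{equation}
\Q(\Omega;\alpha)\leq\Q(B_R;\alpha)
\quad\text{for all $\alpha>0$ and all convex $\Omega$ with $|\Omega|=|B_R|$,}
\label{1.4}
\end{equation}
where $B_R$ is a ball of radius $R$. By (\ref{1.3}), the only parameters in
this question are $n$ and $\alpha R$.

\subsection{Localization and the eigenvalue ratio}

Laugesen \cite{La} showed that the cube maximizes $\Q$ among rectangular boxes
of given volume. Some geometric restriction is necessary: Dai and Sun \cite{DS}
proved that $\Q$ is unbounded on smooth connected domains of prescribed volume,
for each $\alpha>0$. For convex domains the best result we know is the recent
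paper \cite{Pl}, which proves (\ref{1.4}) when $n=2$ and $\alpha R$ exceeds an
absolute constant. Together with \cite{AB}, this suggests that (\ref{1.4})
should hold for large $\alpha R$ in any dimension. Our main result shows that it
does not.

\begin{theorem}\label{main}
Let $n\geq5$. For every $\alpha>0$ and $R>0$ there is a convex domain
$\Omega\subset\R^n$, with $C^\infty$ boundary of positive curvature, such that
\begin{equation}
|\Omega|=|B_R|,\qquad \Q(\Omega;\alpha)>\frac{33}{20}.
\label{1.5}
\end{equation}
Moreover, there is $\beta_n^+<\infty$ such that $\Q(B_R;\alpha)\leq33/20$, and
hence (\ref{1.4}) fails, whenever $\alpha R\geq\beta_n^+$. For $n\geq7$ one may
take $\beta_n^+=20(n+2)/(13n-80)$.
\end{theorem}

The defect is not small in high dimensions, because
$\limsup_{n\to\infty}\Q(B_R;\alpha)\leq1+(\alpha R)^{-1}$ by Lemma \ref{ball}
below. Some lower bound on $\alpha R$ is needed for the failure.

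\begin{theorem}\label{small}
For every $n\geq2$ there is $\beta_n^->0$ such that (\ref{1.4}) holds whenever
$\alpha R\leq\beta_n^-$, with equality only for balls.
\end{theorem}

The idea behind Theorem \ref{main} is due to Cardone, Durante and Nazarov
\cite{CDN}. They considered a thin cylinder with the Dirichlet condition on the
lateral side and the Neumann condition on distorted ends. They showed that a
suitable end creates a \textit{trapped mode}, that is, an eigenfunction of the
semi-infinite cylinder with eigenvalue below the continuous spectrum. The
principal eigenfunction of the finite cylinder then concentrates near that end,
and its eigenvalue is almost independent of the length.

We use this independence to circumvent the volume constraint in (\ref{1.4}).
Suppose that an end traps one mode far below the cut-off, while the rest of the
spectrum stays near the cut-off or above it. Then $\Q$ remains large however
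long the cylinder is, so the volume can be chosen at will. Under the Dirichlet
condition a convex end traps nothing, by domain monotonicity. The Robin
eigenvalue is not monotone under inclusion (see, e.g., \cite{GS}). In a thin
domain it is governed by the surface-to-volume ratio of the cross-section, and
this ratio decreases when a sharp rim is cut off. The task is to make the
resulting well deep enough, while keeping the domain convex and the second
eigenvalue high.

Other localization effects for the Robin problem were found by Bouchitt\'e,
Mascarenhas and Trabucho \cite{BMT} in thin tubes with a variable boundary
coefficient, and by Kielty \cite{Ki} in double cones with $\alpha<0$.

\subsection{Structure of the paper}

In Section \ref{s2} we describe the cylinder and its one-dimensional limit
problem, and estimate the bottom of the limit spectrum from both sides
(Propositions \ref{upper} and \ref{lower}). The computations there are exact.

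In Section \ref{s3} we transfer these estimates to the thin cylinder, uniformly
in its length (Theorem \ref{asym}), and verify that the first eigenfunction is
localized.

In Section \ref{s4} we compare with the ball and prove Theorems \ref{main} and
\ref{small}. We end with the cases that remain open.

\section{The limit problem on the half-line}\label{s2}

\subsection{A thin cylinder with a sharpened end}

Let $n\geq5$ and $L\geq1$. We use a longitudinal variable $z$ and transverse
variables $\eta=(t,y,y')\in\R\times\R^3\times\R^{n-5}$, where $y'$ is absent if
$n=5$. The domain
\begin{equation}
G_L=\{(\eta,z):\ 0<t<1-|y|,\ \ y'\in(0,1)^{n-5},\ \ |y|<z<L\}
\label{2.1}
\end{equation}
is bounded and convex. For $z\geq1$ its cross-section is
$\omega=\{\eta:0<t<1-|y|,\ y'\in(0,1)^{n-5}\}$. For $z<1$ the rim $|y|\geq z$
of $\omega$ is removed. For $h\in(0,1]$ we set
\begin{equation}
\Omega_L^h=\{(h^2t,hy,hy',z):(\eta,z)\in G_L\},\qquad
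\alpha_h=\tfrac{15}{2}h^2,\qquad
\lambda_j^{h,L}=\lambda_j(\Omega_L^h;\alpha_h).
\label{2.2}
\end{equation}
Then $|\Omega^h_L|=h^n|G_L|$. In the variables $(\eta,z)$ the quotient
(\ref{1.2}) becomes $a_h(u)/\|u\|^2_{G_L}$. Here $\|\cdot\|_D$ is the norm of
$L^2(D)$,
\begin{equation}
a_h(u)=\int_{G_L}\big(h^{-4}|\partial_tu|^2+h^{-2}|\nabla_{y,y'}u|^2
+|\partial_zu|^2\big)\,d\eta\,dz+\frac{15}{2}\int_{\partial G_L}N_hu^2ds,
\label{2.3}
\end{equation}
and, in terms of the unit normal to $\partial G_L$,
\begin{equation}
N_h=\big(\nu_t^2+h^2|\nu_{y,y'}|^2+h^4\nu_z^2\big)^{1/2},\qquad
|\nu_t|\leq N_h\leq|\nu_t|+h.
\label{2.4}
\end{equation}

Put
\[
A(z)=z^3(4-3z),\quad P(z)=4z^3\quad(0<z\leq1),\qquad
A(z)=1,\quad P(z)=4\quad(z>1).
\]
The cross-section of $G_L$ at $z$ has volume $\frac\pi3A(z)$. Its projection
along the $t$-axis has measure $\frac\pi3P(z)$ and is covered twice, by the
upper and the lower face. Hence, for a function $F\geq0$ of $z$ alone,
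\begin{equation}
\int_{G_L}F\,d\eta\,dz=\frac\pi3\int_0^LAF\,dz,\qquad
\int_{\partial G_L}|\nu_t|F\,ds=\frac{2\pi}3\int_0^LPF\,dz.
\label{2.5}
\end{equation}
Setting formally $h=0$ and $L=\infty$, we obtain the limit quotient
\begin{equation}
\mathcal E(U)=\int_0^\infty\big(A|U'|^2+15PU^2\big)dz\Big/\int_0^\infty AU^2dz .
\label{2.6}
\end{equation}
For $z>1$ the corresponding equation is $-U''+60U=\Lambda U$. The cut-off of
the continuous spectrum is therefore $60$.

\subsection{The trapped mode}

The slowly decaying trial function of \cite{CDN} already detects an eigenvalue
below the cut-off. Indeed, for $U=e^{-\varepsilon z}$ we have
\[
\int_0^\infty\big(A|U'|^2+(15P-60A)U^2\big)dz
=-180\int_0^1z^3(1-z)\,dz+O(\varepsilon)=-9+O(\varepsilon).
\]
We also need the depth of this eigenvalue, so we modify the function near the
end:
\begin{equation}
U_*(z)=14-20z+7z^2\quad(0<z\leq1),\qquad U_*(z)=e^{-5(z-1)}\quad(z>1).
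\label{2.7}
\end{equation}
It is continuous at $z=1$. On $(0,1)$ we have $15P-35A=z^3(105z-80)$. The
moments of this function of orders $0,\dots,4$ are
$1,\frac32,\frac53,\frac{95}{56},\frac53$, and those of $A$ of orders $0,1,2$
are $\frac25,\frac3{10},\frac5{21}$. Since
\[
|U_*'|^2=400-560z+196z^2,\qquad U_*^2=196-560z+596z^2-280z^3+49z^4
\]
on $(0,1)$, we find
\[
\int_0^1A|U_*'|^2dz=\frac{116}3,\qquad
\int_0^1(15P-35A)U_*^2dz=-44,\qquad
\int_1^\infty\big(|U_*'|^2+25U_*^2\big)dz=5 .
\]
These three numbers add up to $-1/3$, which proves the first estimate.

\begin{proposition}\label{upper}
The function (\ref{2.7}) satisfies $\Lambda_*:=\mathcal E(U_*)<35$.
\end{proposition}

\subsection{A lower bound for the rest of the spectrum}

Next we show that one linear constraint raises the quotient (\ref{2.6}) to
$\frac{231}4=\frac{33}{20}\cdot35$. At this level the decay rate in $z>1$ is
$(60-\frac{231}4)^{1/2}=\frac32$, so that the ray $z>1$ can be replaced by the
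term $\frac32U(1)^2$. For $0<z\leq1$ let
\[
M=\tfrac{231}4A-15P=z^3\big(171-\tfrac{693}4z\big),\qquad
-(Aw')'-Mw=z^2\mathcal Lw,
\]
where
\[\mathcal Lw=-z(4-3z)w''-12(1-z)w'-z\big(171-\tfrac{693}4z\big)w.
\]
We exhibit a positive function with $\mathcal Lw\geq0$ on each side of the
point $z=4/7$.

On $(0,\frac47)$ we use the variable $s=7z/4\in(0,1)$ and take
\[
w_-=10-24s^2+17s^3-3s^4=(1-s)(10+10s-14s^2+3s^3)>0 .
\]
With dots denoting derivatives in $s$,
\begin{align*}
7\mathcal Lw_-&=-7s(7-3s)\ddot w_--21(7-4s)\dot w_--36s(19-11s)w_-=3s\,T(s),\\
T(s)&=856-4525s+8790s^2-7632s^3+2928s^4-396s^5 .
\end{align*}
Writing $\bar s=1-s$, we have the identity
\[
T=\bar s\,\big(214s^4-750s^2\bar s^2+658\bar s^4\big)
+\bar s^2\big(148s^3-245s\bar s^2+198\bar s^3\big)+21s^5 .
\]
The first bracket is nonnegative because
$750^2=562500<563248=4\cdot214\cdot658$. The second one is nonnegative because
$148s^3+198\bar s^3\geq99(s^3+2\bar s^3)\geq297s\bar s^2$. Thus
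$\mathcal Lw_-\geq0$. Note also that $w_-'<0$ for small $z>0$.

On $(\frac47,1]$ we use the variable $\sigma=6-7z\in[-1,2)$ and take
\[
w_+=146+5\sigma-23\sigma^2-8\sigma^3=(2-\sigma)(73+39\sigma+8\sigma^2)>0 .
\]
With dots now denoting derivatives in $\sigma$,
\begin{align*}
28\mathcal Lw_+&=-28(6-\sigma)(10+3\sigma)\ddot w_++336(1+\sigma)\dot w_+
-9(6-\sigma)(10+11\sigma)w_+\\
&=120+884\sigma+\sigma^2(7722+4311\sigma)+\sigma^4(1755-792\sigma)\\
&\geq120+884\sigma+3411\sigma^2>0 ,
\end{align*}
since $884^2<4\cdot120\cdot3411$. At $z=1$ we have $w_+=126$ and $w_+'=-189$,
so that $Aw_+'/w_+=-\frac32$ there.

Now let $\int_0^1A(|U'|^2+U^2)dz<\infty$ and $U(\frac47)=0$. Picone's
inequality $|U'|^2\geq(U^2/w)'w'$ and integration by parts give, for
$w=w_\pm$ and any segment $[a,b]$ in the corresponding interval,
\[
\int_a^b\big(A|U'|^2-MU^2\big)dz\geq\Big[\frac{Aw'}{w}U^2\Big]_a^b .
\]
The functions $w_\pm$ have simple zeros at $\frac47$, while
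$U^2=o(|z-\frac47|)$. Hence the boundary terms vanish in the limit at this
point. The term at a small $a>0$ is nonnegative, since $w_-'(a)<0$. The term at
$b=1$ equals $-\frac32U(1)^2$. Adding the two inequalities yields the second
estimate.

\begin{proposition}\label{lower}
If $\int_0^1A(|U'|^2+U^2)dz<\infty$ and $U(4/7)=0$, then
\begin{equation}
\int_0^1\big(A|U'|^2+15PU^2\big)dz+\frac32U(1)^2\geq\frac{231}4\int_0^1AU^2dz.
\label{2.8}
\end{equation}
\end{proposition}

\section{Justification of the dimension reduction}\label{s3}

\subsection{The theorem on the first two eigenvalues}

It is essential for us that no relation between $h$ and $L$ is required in the
following statement.

\begin{theorem}\label{asym}
Let $\Lambda^{(1)}>\Lambda_*$ and $0<\Lambda^{(2)}<231/4$. There are
$h_0\in(0,1]$ and $L_0>1$ such that
\begin{equation}
\lambda_1^{h,L}\leq\Lambda^{(1)},\qquad\lambda_2^{h,L}\geq\Lambda^{(2)}
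\qquad\text{for all }h\in(0,h_0],\ L\geq L_0 .
\label{3.1}
\end{equation}
\end{theorem}

\subsection{The cylindrical part}

Let $\Pi_L=\omega\times(1,L)$, so that $G_L$ consists of $G_1$, $\Pi_L$ and
their interface. For $u\in H^1(G_1)$ put
\[
b_h(u)=h^{-2}\|\nabla_\eta u\|^2_{G_1}+\|\partial_zu\|^2_{G_1}
+\frac{15}2\int_{\partial G_1}|\nu_t|u^2ds .
\]
The face $z=1$ does not contribute, since $\nu_t=0$ on it. Let $\mu^h$ be the
minimum of
\[
h^{-2}\|\nabla_\eta v\|_\omega^2+\frac{15}2\int_{\partial\omega}|\nu_t|v^2ds
\]
over $v\in H^1(\omega)$ with $\|v\|_\omega=1$. The constant function gives the
value $60$, so $\mu^h\leq60$. Therefore the positive minimizers satisfy
$\|\nabla_\eta v\|_\omega=O(h)$ and converge to that constant in $H^1(\omega)$.
By the trace theorem their boundary terms converge to $60$. We now apply the
definition of $\mu^h$ on each cross-section of $\Pi_L$ and use (\ref{2.3}),
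(\ref{2.4}) and $h^{-4}\geq h^{-2}$. This gives the following lemma.

\begin{lemma}\label{tail}
We have $\mu^h\to60$ as $h\to0$, and for all $u\in H^1(G_L)$,
\begin{equation}
a_h(u)\geq b_h(u)+\|\partial_zu\|^2_{\Pi_L}+\mu^h\|u\|^2_{\Pi_L}.
\label{3.2}
\end{equation}
\end{lemma}

\subsection{The proof of Theorem \ref{asym}}

We take $u=U_*(z)$ as a trial function. Since $U_*$ decays exponentially,
$\int_{\partial G_L}U_*^2ds\leq C$ with $C$ independent of $L$. By (\ref{2.4})
and (\ref{2.5}),
\[
\lambda_1^{h,L}\leq
\Big(\int_0^L\big(A|U_*'|^2+15PU_*^2\big)dz+Ch\Big)\Big/\int_0^LAU_*^2dz .
\]
The right-hand side tends to $\Lambda_*$ as $h\to0$ and $L\to\infty$. This
proves the first inequality in (\ref{3.1}).

For the second one, write $\Lambda=\Lambda^{(2)}$ and fix $\kappa>\frac32$ with
$\kappa^2<60-\Lambda$. For small $h$ we have $\mu^h-\Lambda\geq\kappa^2$, and
for large $L$ we have $\kappa\tanh(\kappa(L-1))\geq\frac32$. We apply the
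one-dimensional inequality
\[
\int_1^L\big(|U'|^2+\kappa^2U^2\big)dz\geq\kappa\tanh(\kappa(L-1))\,U(1)^2
\]
to $U=u(\eta,\cdot)$ and integrate over $\omega$. Then (\ref{3.2}) gives
\begin{equation}
a_h(u)-\Lambda\|u\|^2_{G_L}\geq
b_h(u)+\tfrac32\|u(\cdot,1)\|_\omega^2-\Lambda\|u\|_{G_1}^2 .
\label{3.3}
\end{equation}
The right-hand side involves only the fixed domain $G_1$.

Let $\phi(u)$ be the integral of $u$ over the cross-section $z=\frac47$. It is
a bounded linear functional on $H^1(G_1)$. We claim that, for small $h$, the
right-hand side of (\ref{3.3}) is nonnegative whenever $\phi(u)=0$. Otherwise
there are $h_k\to0$ and $u_k\in H^1(G_1)$ with
\[
\phi(u_k)=0,\qquad\|u_k\|_{G_1}=1,\qquad
b_{h_k}(u_k)+\tfrac32\|u_k(\cdot,1)\|^2_\omega<\Lambda .
\]
A subsequence converges weakly in $H^1(G_1)$ and strongly in $L^2(G_1)$. Since
$\|\nabla_\eta u_k\|_{G_1}=O(h_k)$ and the cross-sections are connected, the
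limit is a nonzero function $U(z)$. It satisfies $U(\frac47)=0$. Weak lower
semicontinuity, (\ref{2.5}) and $|\omega|=\frac\pi3$ yield
\[
\int_0^1\big(A|U'|^2+15PU^2\big)dz+\frac32U(1)^2\leq\Lambda\int_0^1AU^2dz ,
\]
which contradicts (\ref{2.8}).

Thus $a_h(u)\geq\Lambda\|u\|^2_{G_L}$ on a subspace of $H^1(G_L)$ of
codimension one. By the min-max principle, $\lambda_2^{h,L}\geq\Lambda$.
$\blacksquare$

\subsection{Localization of the first eigenfunction}

Although it is not needed below, we check that the first eigenfunction $u$ is
trapped at the end, by the weighted estimate used in \cite{CDN}. Let $h$ be so
small and $L$ so large that $\lambda_1^{h,L}\leq35$ and $\mu^h\geq58$. Put
$W=1$ for $z\leq1$ and $W=e^{4(z-1)}$ for $z>1$. Testing the equation for $u$
with $W^2u$ gives
\[
a_h(Wu)=\lambda_1^{h,L}\|Wu\|^2_{G_L}+16\|Wu\|^2_{\Pi_L}.
\]
By (\ref{3.2}) the left-hand side is at least $58\|Wu\|^2_{\Pi_L}$. Hence,
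uniformly in $h$ and $L$,
\[
\int_{\Pi_L}e^{8(z-1)}u^2\,d\eta\,dz\leq5\int_{G_1}u^2\,d\eta\,dz .
\]

\section{Comparison with the ball}\label{s4}

\subsection{The ratio for the ball}

Let $B=B_1$ and $\beta=\alpha R$, so that $\Q(B_R;\alpha)=\Q(B;\beta)$. As
$\beta\to\infty$, the Robin eigenvalues converge to the Dirichlet ones. Hence
$\Q(B;\beta)\to(j_{n/2}/j_{n/2-1})^2$, where $j_p$ is the first positive zero
of the Bessel function $J_p$. The tabulated values \cite{AS}
\[
j_{3/2}=4.4934\ldots,\quad j_{5/2}=5.7634\ldots,\quad
j_2=5.1356\ldots,\quad j_3=6.3801\ldots
\]
show that this limit is less than $1.646$ for $n=5$ and less than $1.544$ for
$n=6$.

For larger $n$ we use the classical trial functions of \cite{PPW,PS}. Let $u$
be the positive first eigenfunction of $B$, with $\|u\|_B=1$, and put
\[
b=\int_{\partial B}u^2ds,\qquad d=\int_B|\nabla u|^2dx,\qquad
q=\int_B|x|^2u^2dx .
\]
Then $\lambda_1=d+\beta b$. The function $u$ is radial and decreasing, so
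$q\geq b/(n+2)$. The functions $x_iu$ are orthogonal to $u$ and have the
quotient $\lambda_1+\|x_iu\|_B^{-2}=\lambda_1+n/q$. Hence
$\lambda_2\leq\lambda_1+n/q$. The divergence theorem for $xu^2$ gives
$(n-b)^2\leq4qd$. Therefore, by the Cauchy--Schwarz inequality,
\[
q\lambda_1\geq\frac{(n-b)^2}4+\frac{\beta b^2}{n+2}
\geq\frac{n^2}{4+(n+2)/\beta}.
\]
We have proved the following bound.

\begin{lemma}\label{ball}
For all $n\geq2$ and $\beta>0$,
$\displaystyle\ \Q(B;\beta)\leq1+\frac4n+\frac{n+2}{n\beta}$.
\end{lemma}

\subsection{The proof of Theorem \ref{main}}

For $n\geq7$ and $\beta\geq20(n+2)/(13n-80)$, the bound of Lemma \ref{ball} is
at most $33/20$. For $n=5,6$ the Dirichlet limits are below $33/20=1.65$. This
proves the assertions on $\beta_n^+$, and it remains to prove (\ref{1.5}).

Since $\Lambda_*<35$, we can choose the numbers in Theorem \ref{asym} so that
$\Lambda^{(2)}/\Lambda^{(1)}>33/20$. Then
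\[
\Q(\Omega_L^h;\alpha_h)>\tfrac{33}{20}\qquad
\text{for all }h\in(0,h_0],\ L\geq L_0 .
\]
Consider the scale-invariant quantity
$\alpha_h|\Omega_L^h|^{1/n}=\frac{15}2h^3|G_L|^{1/n}$. Choose $h\leq h_0$ so
small that its value at $L=L_0$ is less than $\alpha|B_R|^{1/n}$. For this $h$
it grows continuously to infinity with $L$, so it equals $\alpha|B_R|^{1/n}$
for some $L>L_0$. By (\ref{1.3}), the convex domain
$\Omega=(\alpha_h/\alpha)\,\Omega_L^h$ satisfies (\ref{1.5}).

Finally, we approximate $\Omega$ in the Hausdorff metric by convex domains
$\Omega_k$ of the same volume, with smooth boundaries of positive curvature.
Place the origin in $\Omega$ and let $p,p_k$ be the gauge functions of
$\Omega,\Omega_k$. The maps $x\mapsto x\,p(x)/p_k(x)$ send $\Omega$ onto
$\Omega_k$ and are uniformly bi-Lipschitz. By convexity,
$\nabla p_k\to\nabla p$ wherever $p$ is differentiable. So the differentials of
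these maps tend to the identity almost everywhere in $\Omega$ and on
$\partial\Omega$. The quotients (\ref{1.2}) of $\Omega_k$, pulled back to
$\Omega$, thus have uniformly bounded, uniformly elliptic coefficients which
converge almost everywhere. The min-max principle and the compactness of
$H^1(\Omega)\subset L^2(\Omega)$ give
$\lambda_j(\Omega_k;\alpha)\to\lambda_j(\Omega;\alpha)$. Hence $\Omega_k$
satisfies (\ref{1.5}) for large $k$. $\blacksquare$

\subsection{Small Robin parameters}

We prove Theorem \ref{small}. The trial functions are those of Weinberger
\cite{We}. The conversion of the boundary term by the divergence theorem
follows Freitas and Laugesen \cite{FL}, and the expansion near the ball is in
the spirit of Fuglede \cite{Fu}.

Let $R=1$, $V=|B|$ and $\ell_j=\lambda_j(B;\alpha)$. As $\alpha\to0$ we have
$\ell_1=n\alpha+O(\alpha^2)$ and $\ell_2\to\mu$, the first positive Neumann
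eigenvalue of $B$. The trial function $x_1$ shows that $\mu\leq n+2$. If the
theorem is false, there are a sequence $\alpha\to0$ and convex domains
$\Omega$, none of them a ball, with
\begin{equation}
|\Omega|=V,\qquad \lambda_2/\lambda_1\geq\ell_2/\ell_1,\qquad
\text{where }\lambda_j=\lambda_j(\Omega;\alpha).
\label{4.1}
\end{equation}
We omit the index of the sequence. All limits are taken along it or along
subsequences, and the constants $c,C>0$ do not depend on the index.

\smallskip
\textit{Step 1: the domains converge to a ball.} By John's theorem we may
assume that $K\subset\Omega\subset nK$, where $K$ is an ellipsoid centred at
the origin, with semi-axes $a_1\leq\dots\leq a_n$ along the coordinate axes.
Note that $a_1\leq1$. On an interval $(0,l)$,
\[
\int_0^lu^2\leq2l\,u(0)^2+l^2\int_0^l|u'|^2 .
\]
Applying this on the chords parallel to the $x_1$-axis gives
$\lambda_1\geq c\alpha/a_1$. Next, $x\cdot\nu\geq a_1$ on $\partial\Omega$, so
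$|\partial\Omega|\leq nV/a_1$. A function $u=c_0+c_1x_n$ satisfies
$\sup_\Omega|u|+a_n|c_1|\leq C\|u\|_\Omega$, whence
$\lambda_2\leq C(a_n^{-2}+\alpha/a_1)$. Now (\ref{4.1}) implies
$c/\alpha\leq C(1+\alpha^{-1}a_n^{-2})$. Thus $a_n\leq C$, and the volume
constraint gives $a_1\geq c$.

Consequently, the trace and Poincar\'e inequalities hold in $\Omega$ with
uniform constants. They give
\[
\lambda_1=\alpha|\partial\Omega|/V+O(\alpha^2),\qquad
\lambda_2\leq\mu(\Omega)+C\alpha\leq\mu+C\alpha .
\]
Here $\mu(\Omega)$ is the first positive Neumann eigenvalue of $\Omega$, and
$\mu(\Omega)\leq\mu$ is Weinberger's inequality \cite{We}. By (\ref{4.1}),
$\limsup|\partial\Omega|\leq|\partial B|$. Blaschke's selection theorem and the
equality case of the isoperimetric inequality show that, after translations,
$\Omega\to B$ in the Hausdorff metric. We normalize the first eigenfunction $u$
of $\Omega$ to have mean value $1$. Then $\|u-1\|_\Omega\to0$, because
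$\lambda_1\to0$.

\smallskip
\textit{Step 2: choice of the origin.} Put $r=|x|$ and $e=x/r$. Let $f(r)$ and
$g(r)x_i/r$ be eigenfunctions of $B$ for $\ell_1$ and $\ell_2$, continued to
$\R^n$ as solutions of their Helmholtz equations, with $f(0)=g'(0)=1$. In
$C^2[0,2]$ we have
\[
f=1-\alpha r^2/2+O(\alpha^2),\qquad g\to g_0,
\]
where $g_0$ is strictly increasing on $[0,1]$, $g_0(0)=0$ and $g_0'(1)=0$. The
maps $\xi\mapsto\int_\Omega u(x)\,(ge)(x-\xi)\,dx$ converge uniformly near
$\xi=0$ to $\xi\mapsto\int_B(g_0e)(x-\xi)\,dx$. The limit vanishes at $0$, and
its differential there is $-g_0(1)V$ times the identity. By degree theory the
maps have zeros $\xi\to0$. After another translation, we may therefore assume
that $\Omega\to B$ and that all the functions $g\,x_i/r$ are orthogonal to $u$.

We measure the deviation from the ball by
\[
E=\int_{\partial\Omega}(1-\nu\cdot e)\,ds\geq0,\qquad
J=\int_{\Omega\triangle B}|r-1|\,dx>0 .
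\]
Two observations will be used. First, for a smooth function $F(r)$,
\begin{equation}
\int_{\partial\Omega}F\,ds=\int_\Omega\dv(Fe)\,dx
+\int_{\partial\Omega}F\,(1-\nu\cdot e)\,ds .
\label{4.2}
\end{equation}
Second, let the radial functions $\Phi$ satisfy $\int_B\Phi\,dx=0$, and let
$\Phi'$ converge uniformly near $r=1$ to a continuous function with value
$\gamma$ at $r=1$. Since $|\Omega|=|B|$,
\begin{equation}
\int_\Omega\Phi\,dx=\int_{\Omega\setminus B}(\Phi-\Phi(1))\,dx
-\int_{B\setminus\Omega}(\Phi-\Phi(1))\,dx=(\gamma+o(1))J .
\label{4.3}
\end{equation}

\textit{Step 3: the second eigenvalue.} We sum the variational inequalities for
the trial functions $g\,x_i/r$ and use (\ref{4.2}). This gives
\[
(\lambda_2-\ell_2)\int_\Omega g^2dx\leq\int_\Omega\Phi_2\,dx+C\alpha E,\qquad
\Phi_2=|g'|^2+\frac{n-1}{r^2}g^2-\ell_2g^2+\alpha\dv(g^2e).
\]
Formula (\ref{4.3}) applies to $\Phi_2$ with $\gamma=-2(n-1)g_0(1)^2$. Define
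$\theta=g_0(1)^2V/\int_Bg_0^2dx$, and note that $\theta>1$. We obtain
\begin{equation}
\frac{\lambda_2}{\ell_2}\leq1-\frac{2(n-1)\theta}{\mu V}J+o(E+J).
\label{4.4}
\end{equation}

\textit{Step 4: the first eigenvalue.} Write $u=f\psi$. Integration by parts
gives
\begin{equation}
(\lambda_1-\ell_1)\|u\|_\Omega^2=\|f\nabla\psi\|_\Omega^2
+\int_{\partial\Omega}m\psi^2ds,\qquad m=f(\partial_\nu f+\alpha f).
\label{4.5}
\end{equation}
Since $f'(1)+\alpha f(1)=0$, we have $|m|\leq C\alpha(|r-1|+1-\nu\cdot e)$.
Apply (\ref{4.2}) to $F=(r-1)^2$ and observe that $\int_B\dv(Fe)\,dx=0$. This
shows that $\int_{\partial\Omega}(r-1)^2ds\leq C(E+J)$. Hence
\[
\|m\|^2_{\partial\Omega}\leq C\alpha^2(E+J).
\]
Moreover, by Green's formula and (\ref{4.2}),
\[
\int_{\partial\Omega}m\,ds=\int_\Omega\Phi_1dx
+\alpha\int_{\partial\Omega}f^2(1-\nu\cdot e)\,ds,\qquad
\Phi_1=|f'|^2-\ell_1f^2+\alpha\dv(f^2e).
\]
Formula (\ref{4.3}) applies to $\Phi_1/\alpha$ with $\gamma=-(n-1)$, so
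\[
\int_{\partial\Omega}m\,ds=\alpha\big(E-(n-1)J+o(E+J)\big).
\]
The mean value $\bar\psi$ of $\psi$ in $\Omega$ tends to $1$, and
$\|\psi-\bar\psi\|_{\partial\Omega}\leq C\|\nabla\psi\|_\Omega$. Therefore the
right-hand side of (\ref{4.5}) is at least
\[
\big(\tfrac12-C\alpha\big)\|\nabla\psi\|^2_\Omega
-C\|m\|_{\partial\Omega}\|\nabla\psi\|_\Omega
+\bar\psi^2\int_{\partial\Omega}m\,ds
\geq\bar\psi^2\int_{\partial\Omega}m\,ds-C\|m\|^2_{\partial\Omega}.
\]
As $\|u\|^2_\Omega\to V$ and $\ell_1/\alpha\to n$, we conclude that
\begin{equation}
\frac{\lambda_1}{\ell_1}\geq1+\frac{E-(n-1)J}{nV}+o(E+J).
\label{4.6}
\end{equation}

Subtracting (\ref{4.4}) from (\ref{4.6}), we get
\[
\frac{\lambda_1}{\ell_1}-\frac{\lambda_2}{\ell_2}\geq\frac E{nV}
+\frac{n-1}V\Big(\frac{2\theta}\mu-\frac1n\Big)J+o(E+J).
\]
Since $2\theta/\mu>2/(n+2)\geq1/n$, the right-hand side is eventually positive.
This contradicts (\ref{4.1}) and proves Theorem \ref{small}. $\blacksquare$

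\subsection{Other normalizations and the remaining cases}

Theorem \ref{main} remains true if $\Omega$ and $B_R$ are required to have the
same surface area, or the same diameter, instead of the same volume. Indeed,
each of the quantities $\alpha_h|\partial\Omega_L^h|^{1/(n-1)}$ and
$\alpha_h\operatorname{diam}\Omega_L^h$ tends to zero with $h$ when $L=L_0$,
and grows continuously to infinity with $L$.

\begin{remark}
We do not decide (\ref{1.4}) for $n=2,3,4$, apart from Theorem \ref{small} and
the planar result of \cite{Pl}. Nor do we locate the transition between
$\beta_n^-$ and $\beta_n^+$ for $n\geq5$. If $y\in\R^{n-2}$ is taken in
(\ref{2.1}), the limit potential varies by the factor $n-1$, and this factor
bounds the limit ratio. So our construction cannot work for $n=3$, where the
Dirichlet ratio of the ball is $2.04\ldots$ For $n=4$ that ratio is
$1.79\ldots$, and we have not found an end that exceeds it.
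\end{remark}

\end{document}
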